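# Sharp Bounds on the Incidental Parameter Bias of Fixed Effects Logistic Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logistic regression with one intercept per stratum is the standard example of the incidental parameter problem. With two observations per stratum, maximum likelihood converges to twice the true slope. For larger strata, the direction and size of the bias have been described by simulations, special designs and large-stratum expansions. This paper gives exact bounds for every stratum size $T$. With one regressor and any $T\ge3$, the possible ratios of the limit to the true slope form exactly the interval $(1,2)$. With any number of regressors and in every sample, the estimator lies in the ball, in an explicit information metric, whose diameter joins the conditional estimator to twice that estimator. The ball contracts toward the classical factor $T/(T-1)$ at an explicit rate as the effects become small. The likelihood ratio statistic lies between one and two times its conditional counterpart. In the dynamic logit model, state dependence is underestimated for every $T\geq 3$. The results are applied to matched studies, the Rasch model and panel data.

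## 1. Introduction

Binary outcomes are often observed in many small groups, such as matched sets, examinees answering the same items, or individuals followed over time. A common analysis fits a logistic regression with a separate intercept for each group. The number of parameters then grows with the sample, and the estimated slope is inconsistent (Neyman and Scott, 1948). Conditioning on the group totals restores consistency (Andersen, 1970; Chamberlain, 1980), but the unconditional fit remains widely used.

The basic question is how wrong that fit can be. For groups of size $T=2$, Andersen (1973) showed that the limit is twice the true value, and Abrevaya (1997) showed that the estimator equals twice the conditional estimator for arbitrary regressors. For $T\ge3$ the fitted intercepts have no closed form in general. The simulations of Katz (2001) and Greene (2004) find a bias away from zero that decreases with $T$. To our knowledge, it has remained open whether the bias is always outward and whether a factor of two is the worst case.

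This paper answers both questions for every $T$, without restricting the intercepts or assuming bounded regressors. For one regressor, both answers are yes and neither bound can be improved. For several regressors, the corresponding statement holds for the coefficient vector, although an individual coefficient can change sign.

Previous analytic work for $T\ge3$ concerns particular designs or large groups. Breslow (1981) evaluated the limit for matched sets with a binary exposure. For the Rasch model, Wright and Douglas (1977) used the correction $(T-1)/T$, whose general validity was disputed by Jansen, van den Wollenberg and Wierda (1988). Haberman (2004, 2008) studied and computed the limit in that model. The leading $1/T$ term of the bias in general panels is known from Hahn and Newey (2004), Carro (2007) and Fernández-Val (2009); see Fernández-Val and Weidner (2018) for a review. These expansions do not determine the sign at a fixed $T$.

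Our proof compares conditional and unconditional success probabilities within a group. The former are the inclusion probabilities of rejective sampling, for which Hájek (1964) gave asymptotic approximations and Yu (2012) gave majorization results. We bound their log odds ratios without approximation. We then show that the unconditional estimator is a weighted least squares projection of these log odds.

Section 2 defines the estimators. Section 3 states the finite-sample and asymptotic bounds. Section 4 gives applications, Section 5 gives exact numerical examples, and Section 6 discusses limitations. Proofs are in the Appendix.

## 2. Logistic Regression with Fixed Effects

### 2.1 The model

Stratum $i=1,\dots,n$ has outcomes $y_i\in\{0,1\}^{T_i}$ and a $T_i\times d$ design matrix $X_i$ with rows $x_{it}^\top$. Given $X_i$ and an intercept $\alpha_i$, the outcomes are independent with
$$
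\operatorname{logit}P(y_{it}=1)=\alpha_i+x_{it}^\top\beta. \tag{1}
$$
Let $s_i=\sum_t y_{it}$. A stratum is *informative* if $0<s_i<T_i$. The other strata contribute nothing to either likelihood below, and sums over $i$ omit them.

### 2.2 Profile and conditional likelihoods

Let $e_s$ be the elementary symmetric polynomial of degree $s$, with $e_0=1$ and $e_s=0$ for $s<0$. For $\theta\in\mathbb R^T$ and $0<s<T$, define
$$
A_s(\theta)=\log e_s(e^{\theta_1},\dots,e^{\theta_T}),\qquad
B_s(\theta)=\min_a\Big\{\sum_t\log(1+e^{a+\theta_t})-sa\Big\}.
$$
The conditional and profile log-likelihoods are
$$
\ell_C(b)=\sum_i\{y_i^\top X_ib-A_{s_i}(X_ib)\},\qquad
\ell_F(b)=\sum_i\{y_i^\top X_ib-B_{s_i}(X_ib)\}.
$$
Their maximizers are the conditional estimator $\hat\beta_C$ and the fixed effects estimator $\hat\beta_F$.

Write $\pi(\theta)=\nabla A_s(\theta)$ and $p(\theta)=\nabla B_s(\theta)$, suppressing $s$. The vector $\pi$ contains the success probabilities given the total $s$. The vector $p$ contains the fitted probabilities, determined by
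$$
\operatorname{logit}p_t=a+\theta_t,\qquad \sum_tp_t=s.
$$
With $v_t=p_t(1-p_t)$, the profile information is
$$
H(\theta)=\nabla^2B_s(\theta)=\operatorname{diag}(v)-\frac{vv^\top}{\sum_tv_t}.
$$
Its average along a segment is $\bar H(\zeta,\zeta')=\int_0^1H\{(1-r)\zeta+r\zeta'\}\,dr$.

## 3. Comparison of the Estimators and the Asymptotic Bias

For a vector $\theta$, let $\operatorname{range}(\theta)=\max_t\theta_t-\min_t\theta_t$. For a positive semidefinite matrix $W$, let $\|b\|_W=(b^\top Wb)^{1/2}$. Define
$$
\lambda_-(T,\Delta)=1+\frac1{1+(T-2)e^{\Delta}},\qquad
\lambda_+(T,\Delta)=1+\frac1{1+(T-2)e^{-\Delta}},
$$
taking limits when $\Delta=\infty$. Both numbers equal $2$ when $T=2$, and both equal $T/(T-1)$ when $\Delta=0$. For $T\ge3$ and finite $\Delta$, both lie strictly between $1$ and $2$.

### 3.1 Finite-sample comparison

The following lemma measures how much conditioning stretches the log odds ratios.

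**Lemma 1.** *Let $0<s<T$, $\operatorname{range}(\theta)\le\Delta$ and $\eta_t=\operatorname{logit}\pi_t(\theta)$. For every $t\ne u$,*
$$
\eta_t-\eta_u=\lambda_{tu}(\theta_t-\theta_u)
\quad\text{for some }\lambda_{tu}\in[\lambda_-(T,\Delta),\lambda_+(T,\Delta)].
$$

The finite-sample results need only a rank condition. They do not assume that model (1) is true.

**C1.** If $X_ib$ is a constant vector for every informative stratum, then $b=0$.

When the estimators exist, put $\eta_i=\operatorname{logit}\pi(X_i\hat\beta_C)$ and
$$
W=\sum_iX_i^\top\bar H(\eta_i,X_i\hat\beta_F)X_i. \tag{2}
$$
Thus $W$ is the profile information averaged between the two fits.

**Theorem 1.** *Under C1, $\hat\beta_F$ exists if and only if $\hat\beta_C$ exists. In that case, let $\Delta_i=\operatorname{range}(X_i\hat\beta_C)$, $\lambda_-=\min_i\lambda_-(T_i,\Delta_i)$ and $\lambda_+=\max_i\lambda_+(T_i,\Delta_i)$. Then $W$ is positive definite and*
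$$
\Big\|\hat\beta_F-\frac{\lambda_++\lambda_-}{2}\hat\beta_C\Big\|_W
\le\frac{\lambda_+-\lambda_-}{2}\,\|\hat\beta_C\|_W. \tag{3}
$$
*In particular, $\|\hat\beta_C\|_W\le\|\hat\beta_F\|_W\le2\|\hat\beta_C\|_W$. If $d=1$ and $\hat\beta_C\ne0$, then*
$$
1<\lambda_-\le\hat\beta_F/\hat\beta_C\le\lambda_+\le2.
$$

When every $T_i=2$, inequality (3) reduces to Abrevaya's identity. In general, the $W$-angle between the two estimates is at most $\arcsin(1/3)<20^\circ$.

The metric can be compared with one that does not depend on the estimates. Let $W_0=\sum_iX_i^\top H(0)X_i$, and let $R$ bound every $2\Delta_i$ and every $\operatorname{range}(X_i\hat\beta_F)$. Then
$$
e^{-R}W_0\preceq W\preceq e^{R}W_0. \tag{4}
$$

The next theorem compares the likelihood ratio statistics for $\beta=0$. Write $\mathrm{LR}_F=2\{\sup\ell_F-\ell_F(0)\}$ and define $\mathrm{LR}_C$ in the same way.

**Theorem 2.** *For every data set and every $b\in\mathbb R^d$,*
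$$
\ell_C(b)-\ell_C(0)\le\ell_F(b)-\ell_F(0)\le2\{\ell_C(b/2)-\ell_C(0)\}. \tag{5}
$$
*Consequently, $\mathrm{LR}_C\le\mathrm{LR}_F\le2\,\mathrm{LR}_C$.*

A test based on $\mathrm{LR}_F/2$ therefore never rejects more often than the conditional test with the same critical value.

### 3.2 Asymptotic bias

Now let $n\to\infty$ with $T$ fixed, under two conditions.

**C2.** The triples $(y_i,X_i,\alpha_i)$ are independent and identically distributed and follow (1), with $T_i=T\ge2$ and $E\|X_i\|^2<\infty$.

**C3.** For every $b\ne0$, the vector $X_ib$ is nonconstant with positive probability.

The intercepts may depend on the regressors in any way.

**Theorem 3.** *Under C2 and C3, $\hat\beta_F$ converges almost surely to a finite limit $\beta^*$.*

*(a) Inequality (3) holds with $(\beta^*,\beta)$ in place of $(\hat\beta_F,\hat\beta_C)$. Here $\lambda_\pm=\lambda_\pm(T,\Delta)$, where $\Delta$ is the essential supremum of $\operatorname{range}(X_i\beta)$, and the sum in (2) is replaced by an expectation.*

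*(b) If $T\ge3$ and $\beta\ne0$, then $\|\beta^*-\tfrac32\beta\|_W<\tfrac12\|\beta\|_W$. For $d=1$ this says*
$$
1<\beta^*/\beta<2.
$$

*(c) For every $T\ge3$ and every $\lambda\in(1,2)$, there is a model with one binary regressor and a constant intercept for which $\beta^*/\beta=\lambda$.*

By part (c), no correction factor depending only on $T\ge3$ can remove the bias. Moreover, the worst-case ratio does not improve as $T$ increases.

### 3.3 State dependence

The bias behaves differently when the regressor is the lagged outcome. Consider
$$
\operatorname{logit}P(y_{it}=1\mid y_{i0},\dots,y_{i,t-1},\alpha_i)=\alpha_i+\gamma y_{i,t-1},
\qquad t=1,\dots,T, \tag{6}
$$
where $y_{i0}$ is observed. Let $\hat\gamma_F$ maximize the profile likelihood, allowing infinite values. Let $\hat\gamma_C$ maximize the likelihood conditional on $(y_{i0},s_i,y_{iT})$, as in Cox (1958) and Chamberlain (1985). Put
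$$
\kappa_T(\gamma)=\log\Big\{e^\gamma-\frac{\min(1,e^\gamma)}{\lceil T/2\rceil}\Big\}<\gamma.
$$

**Theorem 4.** *Let $T\ge3$. Whenever $\hat\gamma_C$ is finite and unique, $\hat\gamma_F\le\kappa_T(\hat\gamma_C)$. If the units are independent and identically distributed under (6), with any joint law of $(y_{i0},\alpha_i)$, then almost surely*
$$
\limsup_{n\to\infty}\hat\gamma_F\le\kappa_T(\gamma)<\gamma.
$$

This is a fixed-$T$ counterpart, for binary data, of the downward bias found by Nickell (1981) in linear models.

## 4. Applications to Matched Studies, Item Response and Panel Data

### 4.1 A common odds ratio

Consider any collection of $2\times2$ tables, each with at least $T$ subjects. Let $\hat\psi_C$ and $\hat\psi_F$ be the conditional and unconditional estimates of the common odds ratio. Label the exposure so that $\hat\psi_C\ge1$. Theorem 1 gives
$$
\hat\psi_C\le\hat\psi_F\le\hat\psi_C^{\,1+\hat\psi_C/(\hat\psi_C+T-2)}\le\hat\psi_C^{\,2}.
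$$
The squaring of the odds ratio in matched pairs is therefore the worst case over all matching schemes.

### 4.2 The Rasch model

For a test with $T$ items, the coefficients are the item parameters, constrained to sum to zero. Joint maximum likelihood gives $\hat\beta_F$. Let $\Delta$ be the range of the conditional item estimates. Since
$$
\frac{e^{-\Delta}}{T-1}\le\lambda_--1\le\lambda_+-1\le\frac{e^{\Delta}}{T-1},
$$
inequality (3) and the triangle inequality give
$$
\Big\|\frac{T-1}{T}\hat\beta_F-\hat\beta_C\Big\|_W\le\frac{e^\Delta-1}{T}\,\|\hat\beta_C\|_W.
$$
This is a finite-sample guarantee for the usual correction, valid for every distribution of examinee scores. It also holds in any balanced panel, with $\Delta=\max_i\Delta_i$.

### 4.3 Gaussian regressors

In a common simulation design, all coefficients are inflated by the same factor.

**Corollary 1.** *Assume C2 with $T\ge3$ and $\beta\ne0$. Suppose that $x_{i1},\dots,x_{iT}$ are independent $N(m,\Sigma)$ vectors with $\Sigma$ positive definite. Suppose also that $\alpha_i$ is a function of their average $\bar x_i$ and of noise independent of $X_i$. Then $\beta^*=\lambda\beta$ for some $\lambda\in(1,2)$.*

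## 5. Numerical Examples

The examples below are exact calculations.

### 5.1 One regressor

Take $X_i=(1,0,\dots,0)^\top$ and $s_i=1$ in every stratum. Both fits reproduce the observed frequency of $y_{i1}=1$. Writing $b=\hat\beta_C$, this frequency is $e^b/(e^b+T-1)$, and each other position has probability $1/(e^b+T-1)$. The difference of their logits is
$$
\hat\beta_F=b+\log\frac{e^b+T-2}{T-1}. \tag{7}
$$
Table 1 compares the resulting ratios with the bounds of Theorem 1.

**Table 1.** The ratio $\hat\beta_F/\hat\beta_C$ in (7) and its bounds, for $\Delta=\log3$.

| $T$ | $\lambda_-$ | $b=-\log3$ | $T/(T-1)$ | $b=\log3$ | $\lambda_+$ |
|---|---|---|---|---|---|
| 3 | 1.250 | 1.369 | 1.500 | 1.631 | 1.750 |
| 5 | 1.100 | 1.166 | 1.250 | 1.369 | 1.500 |
| 10 | 1.040 | 1.070 | 1.111 | 1.183 | 1.273 |
| 20 | 1.018 | 1.033 | 1.053 | 1.091 | 1.143 |

### 5.2 A sign reversal with two regressors

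Let $T=3$ and $x_{i2}=x_{i3}=(0,0)$, and take two groups of strata.

- Three strata have $x_{i1}=(1,0)$ and $s_i=1$. Two of them have $y_{i1}=1$.
- Eleven strata have $x_{i1}=(1,1)$ and $s_i=2$. Ten of them have $y_{i1}=1$.

The first group determines $b_1$ and the second determines $b_1+b_2$. The conditional odds ratios are $4$ and $5$, while the unconditional ones are $10$ and $25/3$. Hence
$$
\hat\beta_C=(\log4,\ \log\tfrac54),\qquad \hat\beta_F=(\log10,\ \log\tfrac56).
$$
The second coefficient changes sign, so Theorem 1 cannot be strengthened to a coordinatewise statement.

## 6. Discussion

We have determined the range of the incidental parameter bias in the static logit model for every stratum size. Conditioning stretches each log odds ratio within a stratum by a factor between one and two, and the fixed effects estimator is a projection of the stretched values. With one regressor, this gives the sign and the sharp size of the bias. With several, it controls the length and direction of the coefficient vector.

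The argument relies on the sufficiency of the stratum total. It does not cover the probit model, where simulations also indicate an outward bias (Greene, 2004). Theorem 4 does not cover dynamic models with additional covariates. We leave both questions open.

## Appendix

We first record two facts.

**Lemma 2.** *The polynomial $D=e_{s-1}^2-e_{s-2}e_s$, for $s\ge1$, has nonnegative coefficients and degree at most two in each variable. It is positive at positive arguments when there are at least $s-1$ variables.*

*Proof.* This is the standard coefficientwise form of Newton's inequality. Each monomial has $s-1-r$ squared variables and $2r$ variables to the first power, for some $r\ge0$. Its coefficient is $\binom{2r}{r}-\binom{2r}{r-1}>0$. A monomial with $r=0$ occurs when there are at least $s-1$ variables. ∎

**Lemma 3.** *Let $\bar H=\bar H(\zeta,\zeta')$. Then $p(\zeta)-p(\zeta')=\bar H(\zeta-\zeta')$. There are weights $\omega_{tu}>0$ such that, for all $z,z'$,*
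$$
z^\top\bar Hz'=\sum_{t<u}\omega_{tu}(z_t-z_u)(z'_t-z'_u).
$$
*If $\eta=\operatorname{logit}\pi(\theta)$, then $p(\eta)=\pi(\theta)$.*

*Proof.* The first identity is the fundamental theorem of calculus. The second holds for $H$ with $\omega_{tu}=v_tv_u/\sum_jv_j$, and is preserved by averaging. Finally, $\sum_t\pi_t=s$, so the fitted intercept at $\eta$ is zero. ∎

### Proof of Lemma 1

Put $w_j=e^{\theta_j}$, and let $w_{-t}$ omit coordinate $t$. Then
$$
\pi_t=\frac{w_te_{s-1}(w_{-t})}{e_s(w)},\qquad 1-\pi_t=\frac{e_s(w_{-t})}{e_s(w)}.
$$
Fix $t\ne u$ and let $m=T-1$. Let $z(r)\in(0,\infty)^m$ consist of the $T-2$ weights other than $w_t,w_u$, followed by $e^r$. Define
$$
h(r)=\log\frac{e_s\{z(r)\}}{e_{s-1}\{z(r)\}}.
$$
Then $\eta_t=\theta_t-h(\theta_u)$ and $\eta_u=\theta_u-h(\theta_t)$. Therefore
$$
\eta_t-\eta_u=\theta_t-\theta_u+h(\theta_t)-h(\theta_u). \tag{8}
$$

For $z\in(0,\infty)^m$, let $\delta_j=z_j\,\partial_j\log(e_s/e_{s-1})$. The ratio $e_s/e_{s-1}$ is homogeneous of degree one, so $\sum_j\delta_j=1$. Using $e_k(z)=e_k(z_{-j})+z_je_{k-1}(z_{-j})$ gives
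$$
\delta_j=\frac{z_jD(z_{-j})}{e_s(z)e_{s-1}(z)}.
$$
This is positive by Lemma 2, since $m-1\ge s-1$.

Fix $j\ne m$ and all coordinates other than $z_j,z_m$. By symmetry and Lemma 2, there is one polynomial $q$, of degree at most two and with nonnegative coefficients, such that $D(z_{-m})=q(z_j)$ and $D(z_{-j})=q(z_m)$. Thus
$$
\frac{\delta_j}{\delta_m}=\frac{q(z_m)/z_m}{q(z_j)/z_j}.
$$
The derivative of $\log\{q(x)/x\}$ with respect to $\log x$ lies in $[-1,1]$.

For $r$ between $\theta_u$ and $\theta_t$, the logarithms of the coordinates of $z(r)$ have range at most $\Delta$. Hence $e^{-\Delta}\le\delta_j/\delta_m\le e^\Delta$. Since $\sum_j\delta_j=1$ and $h'(r)=\delta_m$,
$$
\frac1{1+(T-2)e^\Delta}\le h'(r)\le\frac1{1+(T-2)e^{-\Delta}}.
$$
The lemma follows from (8) and the mean value theorem. ∎

### Proof of Theorem 2

Fix a stratum and $\theta\in\mathbb R^T$, and let $\eta=\operatorname{logit}\pi(\theta)$. For any $\lambda$, Lemmas 1 and 3 give
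$$
\theta^\top\{\pi(\theta)-p(\lambda\theta)\}
=\sum_{t<u}\omega_{tu}(\lambda_{tu}-\lambda)(\theta_t-\theta_u)^2,
$$
with positive weights depending on $\lambda$. The right side is nonnegative for $\lambda=1$ and nonpositive for $\lambda=2$. Apply this at $r\theta$ and divide by $r>0$:
$$
\theta^\top p(r\theta)\le\theta^\top\pi(r\theta)\le\theta^\top p(2r\theta).
$$
Integrating over $0<r<1$ yields
$$
B_s(\theta)-B_s(0)\le A_s(\theta)-A_s(0)\le\tfrac12\{B_s(2\theta)-B_s(0)\}.
$$
Use the first inequality at $\theta=X_ib$ and the second at $\theta=X_ib/2$. Summing over strata gives (5), and taking suprema completes the proof. ∎

### Proof of Theorem 1

Under C1, Lemma 3 shows that $\ell_F$ is strictly concave and that $W$ is positive definite. The Hessian of $A_s$ is the conditional covariance of the outcomes. A linear function $z^\top y$ is constant over all binary vectors with total $s$ only if $z$ is constant. Hence $\ell_C$ is also strictly concave.

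A strictly concave function on $\mathbb R^d$ has a maximizer exactly when it tends to $-\infty$ at infinity. By (5), this holds for both likelihoods or for neither.

Suppose the estimators exist. Write $\theta_i=X_i\hat\beta_C$ and $\bar H_i=\bar H(\eta_i,X_i\hat\beta_F)$. The score equations are
$$
\sum_iX_i^\top\{y_i-\pi(\theta_i)\}=0,\qquad
\sum_iX_i^\top\{y_i-p(X_i\hat\beta_F)\}=0.
$$
Subtracting and using Lemma 3 gives the normal equations
$$
\sum_iX_i^\top\bar H_i(X_i\hat\beta_F-\eta_i)=0. \tag{9}
$$

Let $c=(\lambda_++\lambda_-)/2$, $\rho=(\lambda_+-\lambda_-)/2$ and $g=\hat\beta_F-c\hat\beta_C$. By Lemma 1, every pairwise difference of $\eta_i-c\theta_i$ is at most $\rho$ times the corresponding difference of $\theta_i$ in absolute value. Lemma 3 therefore gives
$$
\|\eta_i-c\theta_i\|_{\bar H_i}\le\rho\|\theta_i\|_{\bar H_i}. \tag{10}
$$
By (9), the Cauchy–Schwarz inequality and (10),
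$$
\|g\|_W^2=\sum_i(X_ig)^\top\bar H_i(\eta_i-c\theta_i)\le\rho\,\|g\|_W\|\hat\beta_C\|_W.
$$
This proves (3). The remaining assertions follow from the triangle inequality.

For (4), every index on the averaging segment has range at most $R$. Its fitted probabilities average to $s/T$, so each fitted logit is within $R$ of $\operatorname{logit}(s/T)$. The logarithm of $p(1-p)$ is $1$-Lipschitz in the logit. Thus each $v_t$ is within a factor $e^R$ of its value at index zero. Now use $z^\top Hz=\min_a\sum_tv_t(z_t-a)^2$. ∎

### Proof of Theorem 3

We use a standard fact about concave functions on $\mathbb R^d$. If they converge pointwise to a finite concave function with a unique maximizer, then their maximizers eventually exist and converge to it. This follows from uniform convergence on compact sets (Rockafellar, 1970, Theorem 10.8).

Let $L_C$ and $L_F$ be the expected contributions of one stratum, centered to vanish at zero. The gradient of each contribution is bounded by a constant times $\|X_i\|$. Both functions are therefore finite and can be differentiated under the expectation.

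Given $(X_i,\alpha_i)$, a stratum is informative with positive probability. Hence C3 makes $L_C$ and $L_F$ strictly concave. Conditioning on $(X_i,s_i)$ shows that $\nabla L_C(\beta)=0$. By (5), $L_F(b)\le2L_C(b/2)$, which tends to $-\infty$ at infinity. Thus $L_F$ has a unique maximizer $\beta^*$. The strong law, applied on a countable dense set of $b$, and the fact above give $\hat\beta_F\to\beta^*$ almost surely.

For (a), repeat (9) and (10) with expectations in place of sums, counting uninformative strata as zero. All terms are integrable because $\bar H_i$ is bounded and $\lambda_{tu}\le2$.

For (b), take $c=3/2$ and $\rho=1/2$. When $T\ge3$, every $\lambda_{tu}$ lies in $(1,2)$. So (10) is strict whenever the stratum is informative and $X_i\beta$ is nonconstant. This event has positive probability.

For (c), take $X_i=(1,0,\dots,0)^\top$ and $\alpha_i=\alpha$. The fact above shows that $\beta^*$ is continuous in $(\alpha,\beta)$. As $\alpha\to-\infty$, the law of an informative outcome converges to its law given $s_i=1$. Apply the same fact to $L_F/P(0<s_i<T)$. The calculation leading to (7) then gives
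$$
\beta^*\longrightarrow\beta+\log\frac{e^\beta+T-2}{T-1}.
$$
The ratio of this limit to $\beta$ tends to $2$ as $\beta\to\infty$, and to $1$ as $\beta\to-\infty$.

Interchanging successes and failures sends $(\alpha,\beta,\beta^*)$ to $(-\alpha,-\beta,-\beta^*)$. Both extremes are therefore approached on the connected set $\{(\alpha,\beta):\beta>0\}$. Continuity gives every ratio in $(1,2)$. ∎

### Proof of Theorem 4

For one unit, let $N_{ab}$ count the transitions from $a$ to $b$. The margins of this table are
$$
n_1=s+y_0-y_T,\qquad n_0=T-n_1,\qquad s,\qquad T-s.
$$
They are fixed by the conditioning variables. If any margin is zero, neither likelihood depends on $\gamma$. Assume from now on that all four are positive.

The profile score at $g$ is $N_{11}-m_{11}(g)$, where $m(g)$ is the table with these margins and odds ratio $e^g$. The conditional score at $\gamma$ is $N_{11}-\mu_{11}$, where $\mu$ is the conditional mean table. We show that
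$$
\mu_{11}<m_{11}(g)\qquad\text{for every }g>\kappa_T(\gamma). \tag{11}
$$

Interchanging the two states preserves $\gamma$ and the odds ratio, so assume $y_T=0$. The path $y_0,\dots,y_T$ has $n_1$ ones in $N_{10}$ runs and $n_0+1$ zeros in $N_{01}+1$ runs. Counting run lengths gives, with $\psi=e^\gamma$,
$$
P(N_{01}=j\mid y_0,s,y_T)\ \propto\ \binom{n_0}{j}\binom{n_1-1}{s-j}\psi^{s-j}. \tag{12}
$$
This is a noncentral hypergeometric law, and we use its classical moment identity (Harkness, 1965). Comparing consecutive probabilities in (12) and summing gives
$$
E(N_{11}N_{00})=\psi\,E\{(N_{10}-1)N_{01}\}.
$$
Let $V$ be the conditional variance of $N_{01}$. Since the margins are fixed, the identity becomes
$$
\psi\mu_{10}\mu_{01}-\mu_{11}\mu_{00}=V+\psi(\mu_{01}-V). \tag{13}
$$

The law (12) arises from $T-1$ independent trials conditioned on total $s$. Of these, $n_0$ have odds $1$ and the rest have odds $\psi$, and $N_{01}$ counts the successes in the first group. Two such trials, with odds $w$ and $w'$, have conditional covariance $-ww'D/e_s^2$. Here $D$ is evaluated at the remaining odds and $e_s$ at all the odds. This covariance is nonpositive by Lemma 2, so $V\le\mu_{01}$.

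The right side of (13) is therefore at least $\min(1,\psi)\mu_{01}$. Also $\mu_{01}>0$ and $1\le\mu_{10}\le\lceil T/2\rceil$, because two transitions from $1$ to $0$ cannot be consecutive. Hence
$$
\frac{\mu_{11}\mu_{00}}{\mu_{10}\mu_{01}}
\le\psi-\frac{\min(1,\psi)}{\lceil T/2\rceil}=e^{\kappa_T(\gamma)}.
$$
For fixed margins, the odds ratio is strictly increasing in the $(1,1)$ entry. This proves (11).

At $\gamma=\hat\gamma_C$, the sum of the $N_{11}$ equals the sum of the $\mu_{11}$. By (11), the profile score is negative at every $g>\kappa_T(\hat\gamma_C)$. This proves the finite-sample claim.

Under (6), the four margins are all positive with positive probability. By (11), the expected profile score is negative at every $g>\kappa_T(\gamma)$. The strong law and concavity imply that $\hat\gamma_F<g$ eventually, almost surely. Letting $g$ decrease to $\kappa_T(\gamma)$ along a sequence completes the proof. ∎

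### Proof of Corollary 1

We use the argument of Ruud (1983) and Li and Duan (1989). Condition C3 holds because $\Sigma$ is positive definite. Let $Z$ be $X_i$ with its column means removed, and put $\tilde\alpha=\alpha_i+\bar x_i^\top\beta$. Then $Z$ is independent of $\tilde\alpha$, and the law of $y_i$ depends only on $(Z\beta,\tilde\alpha)$. Normality gives
$$
E(Zb\mid Z\beta,\tilde\alpha,y_i)=c(b)Z\beta,\qquad
c(b)=\frac{b^\top\Sigma\beta}{\beta^\top\Sigma\beta}.
$$
A stratum's profile log-likelihood is a concave function of $Zb$. Jensen's inequality therefore gives $L_F(b)\le L_F\{c(b)\beta\}$. Uniqueness of the maximizer implies $\beta^*=\lambda\beta$, and Theorem 3(b) gives $1<\lambda<2$. ∎
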